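\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\hat}{\widehat}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\lt}[2]{[\![#1<#2]\!]}
\newcommand{\pp}{{\perp\perp}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}

\title[Kaplansky's theorem for MV-algebras and its converse]{Kaplansky's theorem for MV-algebras and its converse via the branching spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
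\subjclass[2020]{Primary: 06D35. Secondary: 06F20; 06D50; 03C64; 54B40.}
\keywords{MV-algebra, lattice-ordered abelian group, lattice reduct, prime spectrum, Kaplansky's theorem, soft sheaf, back-and-forth.}

\begin{document}

\begin{abstract}
Gehrke, van Gool and Marra proved that the underlying lattice of an MV-algebra determines its maximal spectrum, but not its prime spectrum. We identify the part of the prime spectrum that the lattice determines. It is the \emph{branching spectrum}, the patch closure of the set of joins of pairs of minimal primes. This space is a lattice invariant of every MV-algebra, and it is the least spectral subspace over which the prime quotients form a soft sheaf representation. Our main result is a converse: two countable divisible MV-algebras have isomorphic lattices if, and only if, their branching spectra are homeomorphic. Hence two second countable prime spectra belong to lattice-isomorphic MV-algebras exactly when their branching parts are homeomorphic. In arbitrary cardinality the classification holds up to $L_{\infty\omega}$-equivalence. As applications, we answer in the negative the question whether the lattice of a semisimple MV-algebra determines its prime spectrum, and we characterize the lattice reducts of countable divisible MV-algebras, in the semisimple case by one first-order sentence.
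\end{abstract}

\maketitle

\section{Introduction}

\emph{MV-algebras} are the algebras of {\L}ukasiewicz logic \cite{cdm}. By Mundici's theorem \cite{Mun1986} they are also the unit intervals of lattice-ordered abelian groups (abelian $\ell$-groups) with a strong unit. An MV-algebra $A$ has an underlying distributive lattice $L(A)$, and it comes with three nested spaces $X\supseteq Y\supseteq Z$, consisting of the prime ideals of $L(A)$, the prime MV-ideals, and the maximal MV-ideals. The first depends only on $L(A)$. This paper asks how much of the second does.

Kaplansky \cite{kaplansky} showed that a compact Hausdorff space can be recovered from its lattice of continuous real functions. Gehrke, van Gool and Marra extended this to all MV-algebras: $L(A)$ determines $Z$ \cite[Thm.~8.10]{GGM}. They obtained the result from a decomposition of $X$ which also yields the sheaf representation of $A$ by MV-chains over $Y$, due to Yang \cite{Yang06} and to Dubuc and Poveda \cite{DuPo2010}. They gave two MV-chains with the same lattice and different prime spectra. In \cite[Sec.~10]{GGM} they asked whether $L(A)$ determines $Y$ for semisimple algebras, or for other significant classes, and they raised the problem of characterizing the spaces $X$ that occur.

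Later work has developed the surrounding theory in two directions. On the side of duality, Gehrke and van Gool \cite{GG} classified soft sheaf representations over stably compact spaces, and Fussner, Gehrke, van Gool and Marra \cite{FGGM} dualized the MV-operations as additional structure on $X$. On the side of spectra, Wehrung \cite{Weh} characterized the second countable spaces $Y$, and Plo\v{s}\v{c}ica and Wehrung \cite{PW} treated size $\aleph_1$. There is also an older literature on what the order of an $\ell$-group remembers. It is classical that polars and minimal primes depend only on the order, and Bernau \cite{Bernau} studied a closed subspace of the spectrum built from polars. Conrad and Darnel \cite{CD} found classes of $\ell$-groups, among them the free abelian ones, whose lattices determine their addition. For MV-algebras in general we know of no improvement of \cite[Thm.~8.10]{GGM}, and of no converse.

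We define the \emph{branching spectrum} $Y^\flat\subseteq Y$ as the closure, in the patch topology, of the set of primes $P\vee Q$ with $P$ and $Q$ minimal. It is a spectral space, and its space of maximal points is homeomorphic to $Z$. We prove that \emph{every isomorphism $L(A)\cong L(B)$ induces a homeomorphism $Y_A^\flat\cong Y_B^\flat$} (Theorem~\ref{thm:kap}). The same space sharpens the sheaf representation: \emph{$Y^\flat$ is the least spectral subspace of $Y$ over which the prime quotients still give a soft representation of $A$} (Theorem~\ref{thm:sheaf}).

The main result is that the first of these theorems has a converse. Call $A$ \emph{branch-dense} if the chain $A/P$ is densely ordered for each $P\in Y^\flat$; divisible algebras have this property. Then \emph{two countable branch-dense MV-algebras have isomorphic lattices if, and only if, their branching spectra are homeomorphic, and every such homeomorphism is induced by a lattice isomorphism} (Theorem~\ref{thm:main}). It follows that two second countable prime spectra belong to lattice-isomorphic MV-algebras precisely when their branching parts are homeomorphic (Corollary~\ref{cor:spaces}). So, for second countable spectra, no further strengthening of Kaplansky's theorem is possible. Neither hypothesis of the main theorem can be omitted (Remark~\ref{rem:hyp}). In arbitrary cardinality, the theory of $L(A)$ and the theory of the lattice dual to $Y^\flat$ determine each other, both in first-order logic and in $L_{\infty\omega}$ (Theorem~\ref{thm:logic}).

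These results bear on the questions of \cite{GGM}. Semisimplicity does not make $Y$ a lattice invariant. In fact the lattice of \emph{every} countable semisimple divisible algebra with infinitely many maximal ideals carries semisimple MV-structures with infinitely many different prime spectra (Theorem~\ref{thm:semisimple}). In contrast, lattice isomorphisms between finitely presented MV-algebras are MV-isomorphisms (Corollary~\ref{cor:fp}). We solve the characterization problem for countable divisible algebras (Theorem~\ref{thm:reducts}), but not in general.

The converse is proved by Cantor's back-and-forth method, for orders whose truth values are compact open subsets of $Y^\flat$. Lattice-valued relations of this kind are not new. They occur in the quantifier elimination theorem of Shen and Weispfenning for divisible $\ell$-groups (see \cite{Weisp,SW}, and \cite{Tressl} for related work), and as the difference operations of \cite{Weh}. The point here is to find the space of truth values that the lattice itself determines, and to show that this space is large enough for patching. Wehrung's theorem is used only to produce algebras with a prescribed spectrum.

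\vspace{3mm}

{\bf Outline of the paper.}
Section~\ref{sec:prelim} collects the background. Section~\ref{sec:branch} introduces the branching spectrum and proves the Splitting Lemma, on which most later arguments rest. Section~\ref{sec:sheaf} treats sheaf representations, and Section~\ref{sec:kap} the strengthening of Kaplansky's theorem. Section~\ref{sec:cantor} contains the back-and-forth argument. In Section~\ref{sec:converse} we prove the converse and derive its consequences. Section~\ref{sec:further} lists what remains open.

\section{MV-algebras and their spectra}\label{sec:prelim}

In this section we fix notation and state the known results that we use. Lattices are bounded and distributive, and their homomorphisms preserve the bounds. Lattices and MV-algebras are assumed to have $0\neq1$.

As in \cite[Sec.~2]{GGM}, a spectral space $T$ is ordered so that its topology $\tau^\downarrow$ consists of the patch-open downsets. The patch-open upsets form the dual topology $\tau^\uparrow$. Unqualified topological terms refer to $\tau^\downarrow$. We write $D(T)$ for the lattice of compact open sets, which is countable exactly when $T$ is second countable. A patch-closed subset $S$, also called a spectral subspace, is a spectral space, and $D(S)$ consists of the traces of the members of $D(T)$. For such $S$, the set $\up S$ is closed. If $S$ is non-empty and up-directed (down-directed), it has a greatest (least) element, by compactness. Every point of $T$ lies above a minimal point.

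We call $T$ a \emph{spectral root system} if $\up p$ is a chain for each $p\in T$. This holds if, and only if, $D(T)$ is \emph{completely normal}: for all $U,V$ there are disjoint $U',V'$ with $U\subseteq V\cup U'$ and $V\subseteq U\cup V'$; see \cite[Sec.~2]{Weh}.

\begin{notation}
Let $A$ be an MV-algebra. We write $X$, $Y$, $Z$ for the spaces named in the Introduction, ordered by inclusion, with a subscript $A$ when needed. We put $a\ominus b:=\neg(\neg a\oplus b)$ and $na:=a\oplus\dots\oplus a$. For $a,b\in A$ and $S\subseteq Y$, let
\[
\hat a:=\{P\in Y\mid a\notin P\},\qquad
\lt ab_S:=\{P\in S\mid a/P<b/P\}=\hat{b\ominus a}\cap S .
\]
\end{notation}

The following facts can be found in \cite[Chapt.~1]{cdm} and \cite[Secs.~4, 6 and 8]{GGM}. The set $Y$ is patch-closed in $X$, and is a spectral root system. Every proper MV-ideal containing a prime one is prime. The compact open subsets of $Y$ are the sets $\hat a$, and $\hat a\subseteq\hat b$ if, and only if, $a\leq nb$ for some $n$. The algebra $A$ embeds in the product of the chains $A/P$, so inequalities can be checked in those chains. The space $Z$ is compact Hausdorff, and the map $m\colon Y\to Z$ sending a prime to the maximal ideal above it is continuous. The algebra is \emph{semisimple} if $\bigcap Z=\{0\}$, that is, if every non-empty compact open subset of $Y$ contains a maximal point.

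The \emph{polars} $b^\perp:=\{t\mid t\wedge b=0\}$ and $b^\pp:=\{a\mid b^\perp\subseteq a^\perp\}$ are defined from the lattice alone. They are MV-ideals, because $t\wedge b=0$ implies $2t\wedge b=0$.

\begin{lem}\label{lem:basic}
Let $A$ be an MV-algebra.
\begin{enumerate}
\item The join of two MV-ideals $I,J$ is $I\vee J=\{a\vee b\mid a\in I,\ b\in J\}$.
\item The spaces $X$ and $Y$ have the same minimal points. If $P$ is one of them and $b\in P$, then $b^\pp\subseteq P$.
\end{enumerate}
\end{lem}
\begin{proof}
The set in item 1 is a lattice ideal by distributivity. It is closed under $\oplus$, since $x\oplus y\leq2(x\vee y)$ and $2(a\vee b)=2a\vee2b$. For item 2, recall that a prime ideal $P$ of a distributive lattice is minimal if, and only if, each $b\in P$ is disjoint from some $t\notin P$. In that case $b^\pp\subseteq t^\perp\subseteq P$. In particular $2b\in P$, so $P$ is an MV-ideal. Every point of $Y$ contains such a $P$, and the claim follows.
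\end{proof}

If $A$ is the interval $[0,u]$ of the unital $\ell$-group $G$, we call $A$ \emph{divisible} when $G$ is. The \emph{divisible hull} $A_\Q$ is the interval $[0,u]$ of $G\otimes\Q$. Since every element of $G\otimes \Q$ has a multiple in $G$, the prime spectra of $A$ and $A_\Q$ are homeomorphic.

\begin{thm}[Wehrung \cite{Weh}]\label{thm:weh}
Every second countable spectral root system is homeomorphic to the prime spectrum of a countable divisible MV-algebra.
\end{thm}
What is proved in \cite{Weh} is that every countable completely normal lattice is isomorphic to the lattice of principal $\ell$-ideals of an abelian $\ell$-group. To get the form above, pass to a countable $\ell$-subgroup containing a generator of each principal $\ell$-ideal. A positive generator of the largest one is a strong unit. Then take the divisible hull.

\section{The branching spectrum: the map $r$}\label{sec:branch}

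In this section we construct a retraction of the prime spectrum onto its branching part, and we use it to split intervals of an MV-algebra along open covers. If two points $p,q$ of a spectral root system have an upper bound, then they have a least one, $p\vee q$, because $\up p\cap\up q$ is a patch-closed chain.

\begin{dfn}
A \emph{branch point} of a spectral root system $T$ is a point $p\vee q$, where $p$ and $q$ are minimal, possibly equal. We write $T^\flat$ for the patch closure of the set of branch points. The \emph{branching spectrum} of an MV-algebra $A$ is $Y^\flat$. We call $A$ \emph{branch-dense} if $A/P$ is densely ordered for all $P\in Y^\flat$.
\end{dfn}

The space $T^\flat$ is a spectral root system with the same branch points as $T$, so $(T^\flat)^\flat=T^\flat$.

\begin{exa}
If $T$ is finite, then $T^\flat$ is obtained by deleting the points with exactly one lower cover. If $T$ is a chain, then $T^\flat$ is a point. For the free MV-algebra on one generator, that is, the McNaughton functions on $[0,1]$, the space $Y^\flat$ is $Y$ without the two maximal ideals at $0$ and $1$. Indeed, those two points are patch-isolated and lie over one minimal prime each, while all other primes are branch points.
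\end{exa}

\begin{prop}\label{prop:r}
Let $T$ be a spectral root system, and let $S$ be patch-closed with $T^\flat\subseteq S\subseteq T$. For each $p\in T$ the set $S\cap\down p$ has a greatest element $r(p)$. The map $r\colon T\to S$ is a continuous retraction.
\end{prop}
\begin{proof}
We first show that the join of two incomparable points $q,q'$, if it exists, is a branch point. Choose minimal points $q_0\leq q$ and $q_0'\leq q'$. The point $s:=q_0\vee q_0'$ is comparable with both $q$ and $q'$. If $s\leq q$, then $q$ and $q'$ both lie above $q_0'$ and are comparable, a contradiction. So $s>q$, and likewise $s>q'$. Hence $s=q\vee q'$.

It follows that the non-empty patch-closed set $S\cap\down p$ is up-directed, so $r(p)$ exists. Clearly $r$ fixes $S$. For $U\in D(S)$, the complement of $r^{-1}(U)$ is $\up(S\setminus U)$, which is closed.
\end{proof}

\begin{cor}\label{cor:max}
The map $m$ restricts to a homeomorphism from the space of maximal points of $Y^\flat$ onto $Z$.
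\end{cor}
\begin{proof}
Let $r\colon Y\to Y^\flat$ be the retraction. If $M\in Z$, then $m(r(M))=M$. Every point of $Y^\flat$ above $r(M)$ lies below $M$, so $r(M)$ is maximal in $Y^\flat$. If $P$ is maximal in $Y^\flat$, then $P\leq r(m(P))$, so equality holds. Thus $r$ and $m$ restrict to mutually inverse continuous maps.
\end{proof}

\begin{lem}\label{lem:half}
Let $S\subseteq Y$ be patch-closed, and suppose that $A/P$ is densely ordered for all $P\in S$. For each $d\in A$ there is $e\in A$ with $e\leq d\ominus e$ and $\hat e\cap S=\hat d\cap S$.
\end{lem}
\begin{proof}
For $P\in\hat d\cap S$, choose $x$ with $0<x/P<d/P$, and put $e_P:=x\wedge(d\ominus x)$. Then $e_P\notin P$. Also $e_P\leq d\ominus e_P$, as one checks in chains. Finitely many of the sets $\hat{e_P}$ cover $\hat d\cap S$; let $e$ be the join of the corresponding elements. In each prime quotient, $e$ equals $0$ or one of the $e_P$. Hence $e\leq d\ominus e\leq d$, and the assertion follows.
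\end{proof}

\begin{lem}[Splitting Lemma]\label{lem:split}
Let $S$ be patch-closed with $Y^\flat\subseteq S\subseteq Y$. Let $a\leq b$ in $A$, and let $U,V\in D(S)$.
\begin{enumerate}
\item If $\lt ab_S\subseteq U\cup V$, there is $c\in[a,b]$ with $\lt ac_S\subseteq U$ and $\lt cb_S\subseteq V$.
\item If $\lt ab_S=U\cup V$ and $A/P$ is densely ordered for all $P\in S$, there is $c\in[a,b]$ with $\lt ac_S=U$ and $\lt cb_S=V$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $r\colon Y\to S$ be as in Proposition~\ref{prop:r}. The set $\hat{b\ominus a}$ is a downset and $r(P)\leq P$, so $\hat{b\ominus a}\subseteq r^{-1}(U)\cup r^{-1}(V)$. Each of these two open sets is a directed union of compact open sets. By compactness, there are $u,v\in A$ with
\[
U\subseteq\hat u\subseteq r^{-1}(U),\qquad V\subseteq\hat v\subseteq r^{-1}(V),\qquad \hat{b\ominus a}\subseteq\hat u\cup\hat v .
\]
Then $\hat u\cap S=U$ and $\hat v\cap S=V$. After replacing $u$ and $v$ by multiples, we have $b\ominus a\leq u\oplus v$. Put
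\[
c^-:=a\vee(b\ominus v),\qquad c^+:=b\wedge(a\oplus u).
\]
Since $b\leq a\oplus u\oplus v$, we have $a\leq c^-\leq c^+\leq b$. Computing in the chains $A/P$ gives
\[
\lt a{c^+}_S=U\cap\lt ab_S,\qquad \lt{c^-}b_S=V\cap\lt ab_S .
\]
So every $c\in[c^-,c^+]$ satisfies item 1.

For item 2, apply Lemma~\ref{lem:half} to $d:=c^+\ominus c^-$ and put $c:=c^-\oplus e$. Then $c\in[c^-,c^+]$. Modulo any $P\in S$, either $c^-=c=c^+$ or $c^-<c<c^+$. If $P\in U$, then $a<c^+$ modulo $P$, so $a<c$ modulo $P$ in both cases. Symmetrically, $c<b$ modulo each $P\in V$.
\end{proof}

\section{Sheaf representations over the branching spectrum}\label{sec:sheaf}

The representation in \cite[Cor.~9.2]{GGM} uses the \'etale space over $(Y,\tau^\uparrow)$ whose stalk at $P$ is $A/P$. In this section we determine which of these stalks can be discarded.

Write $s_a(P):=a/P$. A \emph{section} over $K\subseteq Y$ is a function on $K$ that agrees, on a $\tau^\uparrow$-neighbourhood in $K$ of each point, with some $s_a$. We say that a patch-closed set $S\subseteq Y$ \emph{carries a soft representation} of $A$ if
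\begin{enumerate}
\item[(a)] the map $a\mapsto s_a|_S$ is injective, and
\item[(b)] every section over a patch-closed upset $K$ of $S$ is of the form $s_a|_K$.
\end{enumerate}
The sets $K$ in (b) are the compact saturated subsets of $(S,\tau^\uparrow)$. So the conditions say that $a\mapsto s_a|_S$ is an isomorphism onto the algebra of global sections of the restricted sheaf, and that this sheaf is soft in the sense of \cite{GG}. Given the retraction $r$, the sufficiency part of the next theorem can also be obtained from the direct image construction of \cite{GG}. We give a direct proof.

\begin{thm}\label{thm:sheaf}
A patch-closed set $S\subseteq Y$ carries a soft representation of $A$ if, and only if, $Y^\flat\subseteq S$.
\end{thm}
\begin{proof}
Suppose that $Y^\flat\subseteq S$. Then (a) holds because $S$ contains the minimal primes. Let $s$ be a section over $K$ as in (b). Choose finitely many $u_i,a_i\in A$ such that the sets $K\setminus\hat{u_i}$ cover $K$, and $s=s_{a_i}$ on $K\setminus\hat{u_i}$. The compact set $\lt{a_j}{a_i}_S$ is contained in $\hat{u_i}\cup\hat{u_j}\cup(S\setminus K)$, and $S\setminus K$ is open in $S$. Hence there is $W\in D(S)$, disjoint from $K$, such that the sets $U_i:=(\hat{u_i}\cap S)\cup W$ satisfy $\lt{a_j}{a_i}_S\subseteq U_j\cup U_i$ for all $i,j$.

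Apply Lemma~\ref{lem:split}.1 to $a_i\wedge a_j\leq a_i$. We obtain $c_{ij}$ such that $c_{ij}\leq a_j$ modulo each point of $S\setminus U_j$, and $c_{ij}=a_i$ modulo each point of $S\setminus U_i$. Put $a:=\bigvee_i\bigwedge_jc_{ij}$. Modulo a point of $S\setminus U_l$, we have $\bigwedge_jc_{lj}=a_l$, and $\bigwedge_jc_{ij}\leq c_{il}\leq a_l$ for all $i$. So $a=a_l$ there. Since $K\setminus\hat{u_l}\subseteq S\setminus U_l$, we get $s=s_a|_K$.

Conversely, assume (a) and (b). A minimal prime $P$ is the only point of the filtered intersection $\bigcap_{a\notin P}\hat a$. If $P\notin S$, then by compactness some non-empty $\hat a$ misses $S$, contrary to (a). So $S$ contains the minimal primes.

Now suppose that a branch point $R=P_0\vee Q_0$, with $P_0,Q_0$ minimal, is not in $S$. Let $P$ and $Q$ be the greatest elements of the patch-closed chains $S\cap[P_0,R]$ and $S\cap[Q_0,R]$. Both are strictly below $R$, and therefore they are incomparable. Put
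\[
K:=S\cap(\up P\cup\up Q)=\{P,Q\}\cup(S\cap\up R).
\]
The chain $S\cap\up R$ is empty or has a least element strictly above $R$. So there is $c\notin R$ that belongs to each of its members. Define $s(Q):=c/Q$, and let $s$ be $0$ elsewhere on $K$. For $d\in P\setminus Q$ we have $K\setminus\{Q\}=K\setminus\hat d$, so this set is $\tau^\uparrow$-open in $K$. The same holds for $K\setminus\{P\}$. On these two sets $s$ agrees with $s_0$ and with $s_c$, respectively, so $s$ is a section. By (b), some $a\in P$ is congruent to $c$ modulo $Q$. As $P,Q\subseteq R$, we get $c\in R$, a contradiction. Thus $S$ contains all branch points, and hence $Y^\flat$.
\end{proof}

\section{Kaplansky's Theorem for the branching spectrum}\label{sec:kap}

We now show that $Y^\flat$ depends only on the lattice, first through the space $X$ and then by an explicit formula. By Corollary~\ref{cor:max}, the following theorem contains \cite[Thm.~8.10]{GGM}.

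\begin{thm}\label{thm:kap}
Let $A$ and $B$ be MV-algebras and let $\phi\colon L(A)\to L(B)$ be an isomorphism. Then $P\mapsto\phi[P]$ is a homeomorphism from $Y_A^\flat$ onto $Y_B^\flat$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:basic}, the branch points of $Y$ are the proper ideals of the form $\{a\vee b\mid a\in P,\ b\in Q\}$, where $P$ and $Q$ are minimal points of $X$. Since $Y$ is patch-closed in $X$, the patch closure of this set may be computed in $X$. This describes the subspace $Y^\flat$ of $X$ in terms of the lattice alone.
\end{proof}

\begin{notation}
We write $a^\flat:=\hat a\cap Y^\flat$. In any lattice, $a\preceq b$ abbreviates the first-order formula
\[
\text{whenever $b=b_1\vee b_2$, there are $a_1\in b_1^\pp$ and $a_2\in b_2^\pp$ with $a=a_1\vee a_2$.}
\]
We write $a\approx b$ if $a\preceq b$ and $b\preceq a$.
\end{notation}

\begin{prop}\label{prop:formula}
In an MV-algebra, $a^\flat\subseteq b^\flat$ if, and only if, $a\preceq b$. Hence $D(Y^\flat)\cong L(A)/{\approx}$.
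\end{prop}
\begin{proof}
Let $a\preceq b$. Suppose that $b\in P_1\vee P_2$, with $P_1,P_2$ minimal. By Lemma~\ref{lem:basic}, $b=b_1\vee b_2$ with $b_i\in P_i$, and $b_i^\pp\subseteq P_i$. Thus $a\in P_1\vee P_2$. So the patch-open set $\hat a\setminus\hat b$ contains no branch point, and it misses $Y^\flat$.

Conversely, let $a^\flat\subseteq b^\flat$ and $b=b_1\vee b_2$. By Lemma~\ref{lem:split}.1 there is $c\leq a$ with $c^\flat\subseteq b_1^\flat$ and $(a\ominus c)^\flat\subseteq b_2^\flat$. Now $x^\flat\subseteq y^\flat$ implies $x\in y^\pp$: if $t\wedge y=0$, then $(t\wedge x)^\flat=\emptyset$, so $t\wedge x$ lies in all minimal primes and is $0$. Therefore $a=c\oplus(a\ominus c)\in b_1^\pp\vee b_2^\pp$, and Lemma~\ref{lem:basic}.1 applies.

The last assertion follows, since $a\mapsto a^\flat$ is a lattice homomorphism onto $D(Y^\flat)$.
\end{proof}

\begin{cor}\label{cor:dense}
Branch-density of $A$ is a first-order property of $L(A)$.
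\end{cor}
\begin{proof}
The algebra is branch-dense if, and only if, for every $d$ there is $c\leq d$ with $d\preceq c$ and $d\preceq d\ominus c$. Indeed, Lemma~\ref{lem:half} gives necessity. For sufficiency, note that if $b/P$ covers $a/P$ with $P\in Y^\flat$, then $d:=b\ominus a$ is an atom modulo $P$, and no such $c$ exists.

For elements below $d$, the formula $\preceq$ has the same truth value in $L(A)$ and in the lattice $[0,d]$, because the variable $t$ in the definition of a polar can be replaced by $t\wedge d$. The map $x\mapsto d\ominus x$ is an order-reversing involution of $[0,d]$. So $d\preceq d\ominus c$ holds if, and only if, $0\preceq c$ holds in the order dual of $[0,d]$. This removes $\ominus$ from the condition.
\end{proof}

For semisimple algebras, the lattice also determines the stalks in Theorem~\ref{thm:sheaf} as ordered sets.

\begin{thm}\label{thm:fibre}
There is a first-order lattice formula $\theta(a,b,w)$ which, in every semisimple MV-algebra, is equivalent to $\lt ab_{Y^\flat}\subseteq w^\flat$. Consequently, if $A$ and $B$ are semisimple, every isomorphism $\phi\colon L(A)\to L(B)$ induces an order isomorphism $A/P\to B/\phi[P]$ for each $P\in Y_A^\flat$.
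\end{thm}
\begin{proof}
We claim that in a semisimple algebra
\[
(b\ominus a)\wedge u=0\iff v\wedge b\leq a\ \text{ for all }v\in u^\pp .
\]
If the left side holds and $v\in u^\pp$, then $v\wedge(b\ominus a)=0$. So in each prime quotient either $v=0$ or $b\leq a$, and thus $v\wedge b\leq a$. If the left side fails, some maximal ideal $M$ omits both $b\ominus a$ and $u$. Since $A/M$ is simple, some $v=nu\in u^\pp$ equals $1$ modulo $M$, and then $v\wedge b\nleq a$. This proves the claim. It follows that the relation $b\ominus a\in w^\pp$ is defined by a lattice formula.

Next, let $I,J$ be MV-ideals and $a\leq b$. Then $b\ominus a\in I\vee J$ if, and only if, some $c\in[a,b]$ satisfies $c\ominus a\in I$ and $b\ominus c\in J$. For one direction, use $b\ominus a=(c\ominus a)\oplus(b\ominus c)$. For the other, if $b\ominus a\leq u\oplus v$ with $u\in I$ and $v\in J$, take $c=b\wedge(a\oplus u)$.

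Let $\theta(a,b,w)$ say that, whenever $w=w_1\vee w_2$, some $c\in[a\wedge b,b]$ satisfies $c\ominus(a\wedge b)\in w_1^\pp$ and $b\ominus c\in w_2^\pp$. This is a lattice formula equivalent to $b\ominus a\preceq w$, so Proposition~\ref{prop:formula} gives the first assertion.

Since $\phi$ preserves $\theta$ and $\preceq$, the elements $\phi(b\ominus a)$ and $\phi(b)\ominus\phi(a)$ are $\preceq$-below the same elements of $B$. So they lie in the same members of $Y_B^\flat$. Hence $a/P<b/P$ if, and only if, $\phi(a)/\phi[P]<\phi(b)/\phi[P]$.
\end{proof}

Here is an application, analogous to the theorem of Conrad and Darnel \cite{CD} on free abelian $\ell$-groups. We use two facts from \cite{Mun2011}. A finitely presented MV-algebra is the algebra of McNaughton functions on a rational polyhedron $K$; it is semisimple, with maximal spectrum $K$. Also, every rational subpolyhedron of $K$ is the zero set of such a function.

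\begin{cor}\label{cor:fp}
If $A$ is finitely presented and $B$ is semisimple, then every isomorphism $\phi\colon L(A)\to L(B)$ is an MV-isomorphism.
\end{cor}
\begin{proof}
Fix a rational triangulation of $K$. Let $z$ be a rational point in the relative interior of a maximal simplex $\sigma$; such points are dense in $K$. Let $v_1,\dots,v_d$ be integer vectors forming a basis of the direction space of $\sigma$, and put $\gamma(t):=z+tv_1+\dots+t^dv_d$. Given $f\in A$, subdivide the triangulation rationally so that $f$ is affine on each simplex. For small $t>0$, the point $\gamma(t)$ stays in the relative interior of one simplex $\tau$. This simplex has dimension $d$, because the curve affinely spans a space of that dimension. So the germ of $f\circ\gamma$ at $0^+$ is a polynomial of degree at most $d$, whose coefficients have a common denominator depending only on $z$. Taking germs is a homomorphism, with kernel $P$ say, and the group of $A/P$ embeds in the lexicographic power $\Z^{d+1}$. If $f\in P$, then $f$ vanishes on $\tau$. A function whose zero set is $K$ minus the relative interior of $\tau$ is then disjoint from $f$ and outside $P$. Thus $P$ is a minimal prime, and $m(P)$ is the maximal ideal at $z$.

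By Theorem~\ref{thm:fibre}, $\phi$ induces an order isomorphism $A/P\to B/\phi[P]$. If these chains are finite, it is an MV-isomorphism. Otherwise both chains have an atom. In either chain, two elements are congruent modulo the ideal generated by the atom exactly when the interval between them is finite. So the isomorphism descends to the quotients by these proper ideals. The group of the first quotient again embeds in a lexicographic power of $\Z$, and has smaller rank. After finitely many steps we reach finite chains. Hence $\phi$ preserves $\oplus$ and $\neg$ modulo $m(\phi[P])$.

By Theorem~\ref{thm:kap} and Corollary~\ref{cor:max}, the ideals $m(\phi[P])$ so obtained are dense in $Z_B$. Since $B$ is semisimple, their intersection is $\{0\}$.
\end{proof}

\section{Lattice-valued dense orders}\label{sec:cantor}

In this section we isolate the structure provided by the Splitting Lemma, and we prove for it an analogue of Cantor's theorem on countable dense chains.

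\begin{dfn}
Let $L$ and $D$ be lattices. A \emph{$D$-valued comparison} on $L$ is a map $L\times L\to D$, $(a,b)\mapsto\lt ab$, such that
\begin{enumerate}
\item[(C1)] $\lt01=1$, and $\lt ab=0$ whenever $b\leq a$;
\item[(C2)] $\lt ab\wedge\lt ba=0$;
\item[(C3)] $\lt ac\leq\lt ab\vee\lt bc$;
\item[(C4)] $\lt ab=\lt a{a\vee b}=\lt{a\wedge b}b$.
\end{enumerate}
It is \emph{faithful} if $\lt ab=0$ implies $b\leq a$. It is \emph{splitting} if, whenever $a\leq b$ and $\lt ab=U\vee V$, there is $c\in[a,b]$ with $\lt ac=U$ and $\lt cb=V$.
\end{dfn}

Identify $D$ with $D(S)$, where $S$ is its dual space. For $p\in S$, write $a<_pb$ if $p\in\lt ab$. By (C2) and (C3), the relation $<_p$ is the strict part of a total preorder $\leq_p$, whose equivalence relation we denote by $=_p$. By (C1) and (C4), the quotient map is a lattice homomorphism onto a chain. Thus we can compute pointwise in chains. In particular, the values of the comparison on the sublattice generated by $a_1,\dots,a_n$ are lattice polynomials in the $\lt{a_i}{a_j}$.

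\begin{exa}\label{exa:comp}
Let $A$ be an MV-algebra and let $S$ be patch-closed with $Y^\flat\subseteq S\subseteq Y$. Then $\lt ab_S$ is a faithful $D(S)$-valued comparison on $L(A)$. By Lemma~\ref{lem:split}.2, it is splitting if $S=Y^\flat$ and $A$ is branch-dense. It is also splitting if $S=Y$ and $A$ is divisible.
\end{exa}

Let $L$ and $L'$ carry $D$-valued comparisons. We say that tuples $\bar a\in L^n$ and $\bar b\in(L')^n$ \emph{match} if both begin with $0,1$, and $\lt{a_i}{a_j}=\lt{b_i}{b_j}$ for all $i,j$.

\begin{lem}[Extension Lemma]\label{lem:ext}
Suppose that $\bar a$ and $\bar b$ match, and that the comparison on $L'$ is splitting. For every $x\in L$ there is $y\in L'$ such that $(\bar a,x)$ and $(\bar b,y)$ match.
\end{lem}
\begin{proof}
We first sort the tuples. Put $\alpha_i:=\bigwedge_{|I|=i}\bigvee_{j\in I}a_j$, where $I$ ranges over subsets of $\{1,\dots,n\}$, and define $\beta_i$ from $\bar b$ in the same way. Then
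\[
0=\alpha_1\leq\dots\leq\alpha_n=1,\qquad 0=\beta_1\leq\dots\leq\beta_n=1.
\]
At each point $p$, these sequences list the $a_j$ and the $b_j$ in increasing order, and the same permutation does this for both. Hence $\lt{\alpha_i}{\alpha_j}=\lt{\beta_i}{\beta_j}$ for all $i,j$. Say that $x'\in L$ \emph{corresponds} to $y'\in L'$ at $p$ if, for every $j$, the element $x'$ compares at $p$ with $\alpha_j$ as $y'$ does with $\beta_j$. It suffices to find $y$ to which $x$ corresponds at every point.

Put $x_i:=x\wedge\alpha_i$. We construct elements $y_i\leq\beta_i$ such that $x_i$ corresponds to $y_i$ at every point; then $y:=y_n$ is as required. Start with $y_1:=0$. Given $y_{i-1}$, we have
\[
\lt{y_{i-1}}{\beta_i}=\lt{x_{i-1}}{\alpha_i}=\lt{x_{i-1}}{x_i}\cup\lt{x_i}{\alpha_i}.
\]
By splitting, there is $y_i\in[y_{i-1},\beta_i]$ with
\[
\lt{y_{i-1}}{y_i}=\lt{x_{i-1}}{x_i},\qquad\lt{y_i}{\beta_i}=\lt{x_i}{\alpha_i}.
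\]
Fix a point $p$. If $x\leq_p\alpha_{i-1}$, then $x_i=_px_{i-1}$. So $y_i=_py_{i-1}$, and the correspondence at $p$ is inherited from the previous step.

If $\alpha_{i-1}<_px$, then $x_{i-1}=_p\alpha_{i-1}$, so $y_{i-1}=_p\beta_{i-1}$. Thus, at $p$, the element $x_i$ lies between $\alpha_{i-1}$ and $\alpha_i$, and $y_i$ lies between $\beta_{i-1}$ and $\beta_i$. By the choice of $y_i$, we have $x_i=_p\alpha_{i-1}$ exactly when $y_i=_p\beta_{i-1}$, and $x_i=_p\alpha_i$ exactly when $y_i=_p\beta_i$. As the two sequences are increasing, this determines all the other comparisons. So $x_i$ corresponds to $y_i$ at $p$.
\end{proof}

\begin{thm}\label{thm:cantor}
Let $L$ and $L'$ be countable lattices with faithful splitting $D$-valued comparisons. Then there is an isomorphism $\phi\colon L\to L'$ with $\lt{\phi(a)}{\phi(b)}=\lt ab$ for all $a,b$. It can be chosen to send any given tuple to any tuple that matches it.
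\end{thm}
\begin{proof}
The tuples $(0,1)$ and $(0,1)$ match by (C1). Starting from these, or from the given tuples, apply Lemma~\ref{lem:ext} alternately in the two directions until both lattices are exhausted. By faithfulness, matching tuples satisfy $a_i\leq a_j$ if, and only if, $b_i\leq b_j$. So the resulting correspondence is an order isomorphism.
\end{proof}

\section{The converse of Kaplansky's Theorem}\label{sec:converse}

We now apply Section~\ref{sec:cantor} to the comparisons in Example~\ref{exa:comp}.

\subsection{Classification of the underlying lattices}

\begin{thm}[Converse of Kaplansky's Theorem]\label{thm:main}
Let $A$ and $B$ be countable branch-dense MV-algebras. For every homeomorphism $h\colon Y_A^\flat\to Y_B^\flat$ there is an isomorphism $\phi\colon L(A)\to L(B)$ with $\phi[P]=h(P)$ for all $P\in Y_A^\flat$. In particular,
\[
L(A)\cong L(B)\iff Y_A^\flat\cong Y_B^\flat .
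\]
\end{thm}
\begin{proof}
Identify $D(Y_A^\flat)$ with $D(Y_B^\flat)$ by means of $h$. By Example~\ref{exa:comp} and Theorem~\ref{thm:cantor}, there is an isomorphism $\phi$ that preserves the comparisons. Since $a^\flat=\lt0a$, we have $\phi(a)^\flat=h[a^\flat]$. That is, $\phi(a)\in h(P)$ if, and only if, $a\in P$. The remaining implication is Theorem~\ref{thm:kap}.
\end{proof}

Thus two arbitrary countable MV-algebras have homeomorphic branching spectra if, and only if, their divisible hulls have isomorphic lattices. The next two corollaries show that Theorem~\ref{thm:kap} is optimal, both as a statement about spaces and as a statement about individual primes.

\begin{cor}\label{cor:spaces}
Let $T_1$ and $T_2$ be second countable spectral root systems. There are MV-algebras with isomorphic underlying lattices and with prime spectra $T_1$ and $T_2$ if, and only if, $T_1^\flat\cong T_2^\flat$.
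\end{cor}
\begin{proof}
Necessity is Theorem~\ref{thm:kap}. For sufficiency, apply Theorem~\ref{thm:main} to the algebras provided by Theorem~\ref{thm:weh}.
\end{proof}

\begin{cor}\label{cor:aut}
Let $A$ be countable and branch-dense. A prime ideal $P$ of $L(A)$ belongs to $Y^\flat$ if, and only if, $\phi[P]$ is an MV-ideal for every automorphism $\phi$ of $L(A)$.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:kap}, it suffices to find, for $P\in Y\setminus Y^\flat$, an automorphism $\phi$ such that $\phi[P]$ is not an MV-ideal. Some patch neighbourhood $\hat b\setminus\hat a$ of $P$ misses $Y^\flat$. Replacing $b$ by $a\vee b$, we have $a\leq b$, $a\in P$, $b\notin P$, and $a^\flat=b^\flat$. By Lemma~\ref{lem:split}.2 there is $t$ with $0<t<1$ modulo every point of $Y^\flat$. Replacing $t$ by $\neg t$ if necessary, we may assume $t\notin P$. Now replace $a,b$ by $a\wedge t$ and $b\wedge t$. The previous properties persist, and $b<1$ modulo every point of $Y^\flat$.

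By Lemma~\ref{lem:half}, choose $e\leq a\ominus e$ with $e^\flat=a^\flat$. Modulo a point of $a^\flat$ we have $0<e<2e\leq b<1$. Modulo any other point of $Y^\flat$ we have $0=e=2e=b$. So $(0,1,e,b)$ and $(0,1,e,2e)$ match. By Theorem~\ref{thm:cantor}, some automorphism $\phi$ fixes $e$ and sends $b$ to $2e$. Then $e\in\phi[P]$ and $2e\notin\phi[P]$.
\end{proof}

\begin{rem}\label{rem:hyp}
The hypotheses cannot be dropped. By Corollary~\ref{cor:dense} and Theorem~\ref{thm:main}, a countable MV-algebra has the same lattice as its divisible hull \emph{exactly} when it is branch-dense. Outside this class the lattice may determine the whole algebra, by Corollary~\ref{cor:fp}. Countability is needed in Theorem~\ref{thm:main}, as $[0,1]$ and $[0,1]\cap\Q$ show.

Second countability is needed even in Corollary~\ref{cor:spaces}. Let $T_1$ be a point, and let $T_2$ be the spectrum of an MV-chain with a strictly increasing $\omega_1$-sequence of principal ideals. Then $T_2^\flat$ is a point. An algebra with spectrum $T_1$ is simple, so it embeds in $[0,1]$. An algebra with spectrum $T_2$ is a chain containing a strictly increasing $\omega_1$-sequence, so its order does not embed in $[0,1]$.
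\end{rem}

\subsection{Algebras of arbitrary cardinality}
What survives without countability is the following. For divisible algebras, the first-order part of the `if' direction is an analogue of the Shen--Weispfenning theorem mentioned in the Introduction.

\begin{thm}\label{thm:logic}
Let $A$ and $B$ be branch-dense MV-algebras. Then $L(A)$ and $L(B)$ are elementarily equivalent if, and only if, $D(Y_A^\flat)$ and $D(Y_B^\flat)$ are. The same holds for $L_{\infty\omega}$-equivalence. In particular, if $Y_A^\flat\cong Y_B^\flat$, then $L(A)$ and $L(B)$ are $L_{\infty\omega}$-equivalent.
\end{thm}
\begin{proof}
Write $D_A$ and $D_B$ for the two lattices of compact open sets. They are interpreted in $L(A)$ and $L(B)$ by the same formula, by Proposition~\ref{prop:formula}. This proves both `only if' directions.

For the converse we use Ehrenfeucht--Fra\"{\i}ss\'e games \cite[Chapt.~3]{Hodges}. Duplicator wins a play if the chosen elements induce an isomorphism between the sublattices they generate. As there are only finitely many lattice polynomials in a given number of variables, elementary equivalence means that she has a winning strategy for each finite length. Likewise, $L_{\infty\omega}$-equivalence means that she has one for length $\omega$.

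In the game on $L(A)$ and $L(B)$, she runs an auxiliary game on $D_A$ and $D_B$ according to a winning strategy. She maintains tuples $\bar a,\bar b$, consisting of $0,1$ and the moves so far, such that $\lt{a_i}{a_j}$ is paired with $\lt{b_i}{b_j}$ in the auxiliary game. Suppose Spoiler chooses $x\in A$; the other case is symmetric. She enters all the $\lt{a_i}x$ and $\lt x{a_i}$ as Spoiler's moves in the auxiliary game. Her replies there define an embedding $g$ into $D_B$ of the sublattice of $D_A$ generated by the auxiliary moves. Composing with $g$ gives a $D_B$-valued comparison on the sublattice of $L(A)$ generated by $\bar a$ and $x$. For this comparison, $\bar a$ matches $\bar b$. Lemma~\ref{lem:ext} supplies a reply $y\in B$ that maintains the pairing.

By faithfulness, this strategy wins. A game of length $k$ uses at most $2k(k+1)$ auxiliary rounds, and a game of length $\omega$ uses $\omega$ of them. This proves both `if' directions.
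\end{proof}

\subsection{Semisimple algebras}
We turn to the question of \cite[Sec.~10]{GGM} on semisimple algebras, beginning with an explicit example.

\begin{exa}\label{exa:seq}
Consider three algebras of sequences $(f_n)_{n\geq1}$ in $[0,1]\cap\Q$. The algebra $A_0$ consists of the eventually constant sequences. The algebra $A_1$ consists of those eventually of the form $p+q/n$, with $p,q\in\Q$. The algebra $A_2$ consists of those eventually of the form $p+q/n$ for even $n$ and $p+q'/n$ for odd $n$, with $p,q,q'\in\Q$. All three are countable, divisible and semisimple, with maximal spectrum the one-point compactification $\N\cup\{\infty\}$.

All primes of $A_0$ are maximal. In $A_1$, the maximal ideal at $\infty$ properly contains just one prime, the ideal of finitely supported sequences. This maximal ideal is the only prime containing the sequence $(1/n)$, so it is patch-isolated and lies outside $Y^\flat$. Hence $Y^\flat_{A_1}\cong\N\cup\{\infty\}\cong Y^\flat_{A_0}$. By Theorem~\ref{thm:main}, \emph{the semisimple algebras $A_0$ and $A_1$ have isomorphic lattices and non-homeomorphic prime spectra}. Even the principal quotients of both algebras are semisimple, so strong semisimplicity (see \cite{Marra}) does not help.

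In $A_2$, the maximal ideal at $\infty$ is the join of two distinct minimal primes, so $Y^\flat_{A_2}$ is not Hausdorff. Thus Theorem~\ref{thm:kap} distinguishes $L(A_2)$ from $L(A_0)$, which the maximal spectrum cannot do.
\end{exa}

A semisimple algebra with finitely many maximal ideals is a finite product of simple algebras, and then $Y=Z$. Among countable branch-dense algebras, this is the only case in which the question has a positive answer.

\begin{thm}\label{thm:semisimple}
Let $A$ be a countable, semisimple, branch-dense MV-algebra with infinitely many maximal ideals. Then $L(A)$ is the underlying lattice of semisimple divisible MV-algebras $B_0,B_1,\dots$ whose prime spectra are pairwise non-homeomorphic.
\end{thm}
\begin{proof}
Put $S:=Y_A^\flat$. Every non-empty $a^\flat$ contains a maximal point of $S$, namely $r(M)$ for any $M\in Z$ with $a\notin M$. By Corollary~\ref{cor:max}, the maximal points of $S$ form an infinite compact Hausdorff space. Let $z$ be a non-isolated point of that space.

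Form $T_n$ by adding to $S$ patch-isolated points $z_1<\dots<z_n$, lying above exactly those points of $S$ that are below or equal to $z$. The clopen downsets of $T_n$ are the sets $U\in D(S)$ and the sets $U\cup\{z_1,\dots,z_j\}$ with $z\in U\in D(S)$. These sets separate the order, so $T_n$ is a second countable spectral root system. Its branch points are those of $S$, so $T_n^\flat=S$. Since $T_n\setminus T_n^\flat$ has $n$ points, the spaces $T_n$ are pairwise non-homeomorphic.

Let $B_n$ be a countable divisible algebra with spectrum $T_n$ (Theorem~\ref{thm:weh}). Then $L(B_n)\cong L(A)$ by Theorem~\ref{thm:main}. Each non-empty compact open subset of $T_n$ contains a maximal point of $S$, and hence one different from $z$. Such a point is maximal in $T_n$, so $B_n$ is semisimple.
\end{proof}

\subsection{Characterization of the lattice reducts}

\begin{thm}\label{thm:reducts}
\begin{enumerate}
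\item A countable lattice underlies a divisible MV-algebra if, and only if, it admits a faithful splitting comparison with values in some lattice $D$. The algebra can then be chosen with $D(Y)\cong D$.
\item There is a first-order sentence whose countable models are exactly the lattices underlying countable semisimple divisible MV-algebras.
\end{enumerate}
\end{thm}
\begin{proof}
Necessity in item 1 is Example~\ref{exa:comp}. Conversely, let $L$ carry such a comparison. Splitting $\lt01=U\vee1$ shows that each $U\in D$ has the form $\lt0a$. So $D$ is countable. If $U=\lt0a$ and $V=\lt0b$, then (C3) gives $U\leq V\vee\lt ba$ and $V\leq U\vee\lt ab$. By (C2), $D$ is completely normal. Theorem~\ref{thm:weh} yields a countable divisible algebra $A$ with $D(Y)\cong D$. By Example~\ref{exa:comp} with $S=Y$, and Theorem~\ref{thm:cantor}, we get $L\cong L(A)$.

For item 2, let $\theta$ be the formula of Theorem~\ref{thm:fibre}. Take the conjunction of the following first-order conditions.
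\begin{enumerate}
\item[(i)] $L$ is a bounded distributive lattice with $0\neq1$, and $\approx$ is a congruence. Write $D:=L/{\approx}$.
\item[(ii)] For all $a,b$, the set $\{w\mid\theta(a,b,w)\}$ is the preimage of a principal filter of $D$. Write $\lt ab$ for its generator.
\item[(iii)] The map $(a,b)\mapsto\lt ab$ is a faithful splitting comparison.
\item[(iv)] For every $U\neq0$ in $D$ there is $V\neq1$ with $U\vee V=1$.
\end{enumerate}
Condition (iv) says that each non-zero element of $D$ is omitted by a maximal ideal. Equivalently, each non-empty compact open subset of the dual space contains a maximal point.

If $A$ is semisimple and divisible, then $L(A)$ satisfies (i)--(iii) by Proposition~\ref{prop:formula}, Theorem~\ref{thm:fibre} and Example~\ref{exa:comp}. It satisfies (iv) by the first step in the proof of Theorem~\ref{thm:semisimple}. Conversely, by item 1 a countable model underlies a divisible algebra with $D(Y)\cong D$, and this algebra is semisimple by (iv).
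\end{proof}

\section{Further research}\label{sec:further}

We have not classified the lattices of countable MV-algebras that fail to be branch-dense. Corollary~\ref{cor:fp} shows that a classification would have to include that of finitely presented MV-algebras, so it must involve arithmetic data as well as topology. For semisimple algebras, Theorem~\ref{thm:fibre} indicates where to look for these data: in the discretely ordered stalks over $Y^\flat$.

The characterization of lattice reducts also remains open without divisibility or without countability. The proof of Theorem~\ref{thm:reducts} uses countability twice, in Wehrung's theorem and in the back-and-forth argument. The first of these has a counterpart in size $\aleph_1$ \cite{PW}. By Remark~\ref{rem:hyp}, a counterpart of the second would require further invariants, such as the uncountable well-ordered chains that occur in the lattice.

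\end{document}
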